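\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{The Dembegioti--Talelli conjecture on integral group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\Gfd}{Gfd}
\DeclareMathOperator{\Gcd}{Gcd}
\DeclareMathOperator{\Ghd}{Ghd}
\DeclareMathOperator{\spli}{spli}
\DeclareMathOperator{\silp}{silp}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\PGFdim}{\operatorname{PGF\text{-}dim}}

\begin{document}

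\begin{abstract}
Dembegioti and Talelli conjectured that, for any group $G$, the supremum
$\spli \Z G$ of the projective dimensions of the injective $\Z G$-modules
exceeds the Gorenstein cohomological dimension of $G$ by exactly one. We
use approximations by projectively coresolved Gorenstein flat modules to
compute $\spli \Z G$, for any countable group of finite Gorenstein
cohomological dimension, from the Gorenstein dimensions of $G$ over the
prime fields. As a consequence, the conjecture is false, and we determine
the dimensions and the finiteness conditions that guarantee its validity.
It holds for a group of dimension $n$ if $n \leq 2$ or the group is of type
$FP_{n-1}$. On the other hand, for each $n \geq 3$ there is a group of type
$F_{n-2}$, whose cohomological dimension and the global dimension of whose
integral group ring are both equal to $n$. In particular, there are finitely
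presented torsion-free counterexamples.
\end{abstract}

\maketitle
\tableofcontents

\addtocounter{section}{-1}
\section{Introduction}

\noindent
If a group $G$ has finite cohomological dimension $n$, then the global
dimension of $\Z G$ is either $n$ or $n+1$. Since $\Z$ itself has global
dimension one, it is natural to expect the second value. The same dichotomy
occurs for groups with torsion. There, the cohomological dimension is
replaced by the generalized cohomological dimension of Ikenaga \cite{Ike},
which coincides with the Gorenstein cohomological dimension $\Gcd_{\Z}G$
(cf.\ \cite{BDT}). The global dimension is replaced by the invariant
$\spli \Z G$ of Gedrich and Gruenberg \cite{GG}, the supremum of the
projective dimensions of the injective $\Z G$-modules. We always have
\[ \Gcd_{\Z}G \leq \spli \Z G \leq \Gcd_{\Z}G + 1 . \]
In 2008, Dembegioti and Talelli \cite{DT} proposed the following conjecture:
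\begin{center}
{\em For any group $G$, there is an equality
$\spli \Z G = \Gcd_{\Z}G + 1$.}
\end{center}
They verified it for several classes of groups, including duality groups
and fundamental groups of graphs of finite groups.

The invariants involved have been studied extensively since then. Emmanouil
\cite{Emm} proved that $\spli \Z G$ equals $\silp \Z G$, the supremum of the
injective dimensions of the projective modules. This equality was extended
to more general coefficient rings by Dalezios and Emmanouil \cite{DE} and by
Zhang and Dai \cite{ZD}. The dependence of the Gorenstein cohomological
dimension on the coefficient ring was examined by Emmanouil and Talelli
\cite{ET1}. More recently, Emmanouil, Golfis and Ren \cite{EGR} showed that
it agrees with the Gorenstein homological dimension $\Ghd_kG$ for groups of
type $FP_{\infty}$, and Stergiopoulou \cite{Ste} obtained estimates which give
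$\spli \Z G \leq \Ghd_{\Z}G+2$ for countable groups. These results do not
decide which of the two values above is taken by $\spli \Z G$.

In this paper, we settle the conjecture. Our tool is the PGF-dimension
of Dalezios and Emmanouil \cite{DE}, which is based on the projectively
coresolved Gorenstein flat modules (PGF-modules) of \v{S}aroch and
\v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS}. It is shown in \cite{DE} that
$\spli \Z G$, when finite, is the PGF global dimension of $\Z G$. It follows
that the trivial module $\Z$ embeds in a module $A$ of finite projective
dimension with a PGF-module as cokernel. Being PGF is a condition on tensor
products, which survives the passage from $\Z$ to a prime field and controls
both Ext and Tor. Hence, the single module $A$ computes $\spli \Z G$ together
with the Gorenstein homological and cohomological dimensions of $G$ over all
prime fields. Comparing these, we obtain the following formula
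(Theorem \ref{formula}):
\begin{center}
{\em If $G$ is countable and $\Gcd_{\Z}G < \infty$, then}
\[ \spli \Z G = 1 + \max \{ \Ghd_{\Q}G , \,
   {\textstyle{\sup_p}} \Gcd_{\F_p}G \} . \]
\end{center}
For uncountable groups, the right-hand side is still a lower bound, and it
becomes an upper bound if $\Ghd_{\Q}G$ is replaced by $\Gcd_{\Q}G$. Both the
positive and the negative part of the solution are deduced from these
bounds (Theorem \ref{FP}, Proposition \ref{low} and Theorem \ref{counter}):
\begin{center}
{\em The conjecture holds for a group $G$ with $\Gcd_{\Z}G = n$, if
$n \leq 2$ or $G$ is of type $FP_{n-1}$. For each $n \geq 3$, it fails for a
torsion-free group $G_n$ of type $F_{n-2}$, which satisfies
$\cd_{\Z}G_n = \gldim \Z G_n = n$.}
\end{center}
Thus, neither the bound on the dimension nor the finiteness condition in the
positive assertion can be relaxed. The group $G_3$ is finitely generated and
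the groups $G_n$ are finitely presented for $n \geq 4$.

The relevant property of $G_n$ is that its cohomological dimension over any
field is $n-1$. A group whose integral cohomological dimension is finite and
exceeds its dimension over every field was first constructed by Dicks and Leary
\cite{DL}. In view of our upper bound, their group is already a counterexample;
this consequence does not seem to have been noticed. The purpose of the
groups $G_n$ is to reach the least possible dimension and the best possible
finiteness properties. Their construction uses the groups of Bestvina and
Brady \cite{BB}, applied to a covering space as in Leary's work \cite{Lea}.
It also uses Novikov completions, in the way Fisher \cite{Fis} uses them to
bound the dimension of kernels of maps to $\Z$, and the classical method of
Stallings \cite{Sta} and Bieri \cite{Bie} for raising finiteness properties.
A related discrepancy between $\Z$ and all fields, concerning the property
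$FP_2$, was found by R.\ Kropholler \cite{Kro}.
\vspace{0.1in}
\newline
{\em Notations and terminology.}
Modules are left modules, unless they occur as the first argument of Tor or
of a tensor product over a group ring. Left and right $kG$-modules are
identified by means of $g \mapsto g^{-1}$. Unadorned tensor products are over
$\Z$, and tensor products of $kG$-modules over $k$ carry the diagonal action.
The letter $p$ denotes a prime number. If $F$ is a field and $M$ is a
$\Z G$-module, then $M_F$ is the $FG$-module $F \otimes M$.

\section{Preliminary notions}

\noindent
This section contains the statements from the literature on which the
proofs depend.
\vspace{0.15in}
\newline
{\sc I.\ The PGF-dimension.}
Let $R$ be a ring and $T$ an acyclic complex of projective $R$-modules, such
that $I \otimes_R T$ is acyclic for all injective right modules $I$. The
syzygies of such complexes are the PGF-modules. They are both Gorenstein flat
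and Gorenstein projective \cite[Theorem 4.4]{SS}. The least length of a
resolution of a module $M$ by PGF-modules is denoted by $\PGFdim_RM$. We write
$\Gpd_RM$ and $\Gfd_RM$ for the Gorenstein projective and the Gorenstein flat
dimension of $M$. The following facts are Theorem 3.4, Corollary 3.7,
Proposition 3.6 and Theorem 5.1 of \cite{DE}, in the numbering of the arXiv
version.

(P1) We have $\PGFdim_RM = n < \infty$ if and only if there is an exact
sequence $0 \to M \to A \to L \to 0$, where $L$ is a PGF-module and
$\pd_RA = n$.

(P2) If $\pd_RM < \infty$, then $\PGFdim_RM = \pd_RM$. If
$\PGFdim_RM < \infty$, then $\Gpd_RM = \PGFdim_RM$.

(P3) If $\PGFdim_RM \leq n$, then $\Ext^i_R(M,P)=0$ for all $i>n$ and all
projective modules $P$.

(P4) If $R \simeq R^{op}$ and $\spli R < \infty$, then
$\sup_M \PGFdim_RM = \spli R = \silp R$.

\noindent
We shall also use the following properties of the Gorenstein dimensions.

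(G1) If $\Gpd_RM = n < \infty$, then there is an exact sequence
$0 \to M \to A \to L \to 0$, where $L$ is Gorenstein projective and
$\pd_RA=n$ \cite[Lemma 2.17]{CFH}.

(G2) If $\Gfd_RM < \infty$, then $\Gfd_RM \leq n$ if and only if
$\Tor_i^R(I,M)=0$ for all $i>n$ and all injective right modules $I$; cf.\
\cite[Theorem 2.8]{Ben} and \cite[Corollary 4.12]{SS}. If $\fd_RM < \infty$,
then $\Gfd_RM = \fd_RM$; cf.\ \cite[\S 1.I]{DE}.
\vspace{0.15in}
\newline
{\sc II.\ Dimensions of groups.}
For a commutative ring $k$ and a group $G$, one defines
$\Gcd_kG = \Gpd_{kG}k$ and $\Ghd_kG = \Gfd_{kG}k$. By (P2), we have
$\Gcd_kG = \cd_kG$ whenever the latter is finite. If $\cd_{\Z}G < \infty$,
then $\Z G$ has finite global dimension, and (P2) and (P4) show that
$\spli \Z G = \gldim \Z G$. If $\Gcd_{\Z}G = \infty$, then (P2) and (P4) show
that $\spli \Z G = \infty$. Therefore, the conjecture only concerns groups
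with $\Gcd_{\Z}G < \infty$.

The group $G$ is of type $FP_n$ if $\Z$ has a projective resolution over
$\Z G$ which is finitely generated in degrees $\leq n$. It is of type $F_n$
if it has a $K(G,1)$ with finite $n$-skeleton. A finitely presented group of
type $FP_{\infty}$ is of type $F_{\infty}$. An HNN extension of a group of
type $F_n$, whose associated subgroups are of type $F_{n-1}$, is of type
$F_n$. For these facts, see \cite[Chapters 7 and 8]{Geo}.
\vspace{0.15in}
\newline
{\sc III.\ Projective and flat dimensions.}
We need four classical results.

(C1) If $R \to S$ is a ring homomorphism and $M$ is an $S$-module, then
$\pd_RM \leq \pd_SM + \pd_RS$. If $S=R/xR$ for a central non-zero-divisor
$x$, then $\pd_RM = \pd_SM+1$ for any non-zero $S$-module $M$ of finite
projective dimension \cite[Theorems 4.3.1 and 4.3.3]{Wei}.

(C2) If $M$ is the union of a chain $0 = M_0 \subseteq M_1 \subseteq \cdots$
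and $\pd_R (M_j/M_{j-1}) \leq n$ for all $j$, then $\pd_RM \leq n$
\cite[Proposition 3]{Aus}.

(C3) Flat modules over a countable ring have projective dimension $\leq 1$
\cite{Sim}.

(C4) If $K$ is a submodule of a free module $P$ and $P/K$ is flat, then any
finite subset of $K$ is fixed pointwise by some linear map $P \to K$
\cite[Theorem 4.23]{Lam}.

\section{Approximations of the trivial module}

\noindent
Here, we express the Gorenstein invariants of a group as ordinary
homological dimensions of modules that are obtained from one approximation
of $\Z$. The idea of testing the finiteness of $\spli \Z G$ on such a module
goes back to Cornick and Kropholler \cite{CK}; the modules $A$ below are
characteristic modules in the sense of \cite{ET2}.

\begin{Lemma}\label{tensor}
Let $k$ be either $\Z$ or a field and consider two $kG$-modules $A,M$.

(i) If $M$ is $k$-free, then $\pd_{kG}(A \otimes_k M) \leq \pd_{kG}A$ and
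$\fd_{kG}(A \otimes_k M) \leq \fd_{kG}A$.

(ii) If $k=\Z$ and $A$ is $\Z$-free, then
$\pd_{\Z G}(A \otimes M) \leq \pd_{\Z G}A + 1$.
\end{Lemma}
\vspace{-0.05in}
\noindent
{\em Proof.}
(i) The module $kG \otimes_k M$ is free. Hence, the exact functor
$- \otimes_k M$ preserves projective modules and, by Lazard's theorem, flat
modules. We apply it to a resolution of $A$.

(ii) Choose an exact sequence $0 \to M' \to P \to M \to 0$ with $P$
projective. Both $M'$ and $P$ are $\Z$-free and the sequence stays exact
when tensored with $A$, so that (i) applies. \hfill $\Box$

\begin{Proposition}\label{approx}
Let $G$ be a group with $\Gcd_{\Z}G = n < \infty$. Then, there is a
$\Z$-split exact sequence of $\Z$-free $\Z G$-modules
\begin{equation}\label{seq}
0 \longrightarrow \Z \longrightarrow A \longrightarrow L \longrightarrow 0 ,
\end{equation}
where $L$ is a PGF-module and $\pd_{\Z G}A = n$. Moreover,
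\[ \spli \Z G = \sup \{ \pd_{\Z G}(A \otimes M) :
   M \mbox{ a $\Z G$-module} \} . \]
In particular, $n \leq \spli \Z G \leq n+1$.
\end{Proposition}
\vspace{-0.05in}
\noindent
{\em Proof.}
By (G1), there is a sequence (\ref{seq}) with $\pd_{\Z G}A=n$ and $L$
Gorenstein projective. In any such sequence, $L$ is a submodule of a
projective module and hence $\Z$-free. Thus, the sequence is $\Z$-split and
$A$ is $\Z$-free. An injective module $I$ then embeds in $A \otimes I$, and
so it is a direct summand of $A \otimes I$. Using Lemma \ref{tensor}(ii), we get
\[ \spli \Z G \leq {\textstyle{\sup_M}} \pd_{\Z G}(A \otimes M) \leq n+1 . \]
Now (P4) and (P2) imply that $\PGFdim_{\Z G}\Z = n$. In view of (P1), we may
therefore choose (\ref{seq}) so that $L$ is a PGF-module. Finally, each module
$A \otimes M$ has finite projective dimension, and hence
$\pd_{\Z G}(A \otimes M) = \PGFdim_{\Z G}(A \otimes M) \leq \spli \Z G$,
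by (P2) and (P4). \hfill $\Box$
\vspace{0.15in}
\newline
Until the end of Section 4, we fix a group $G$ with
$\Gcd_{\Z}G = n < \infty$ and a sequence (\ref{seq}) as above. If $F$ is a
field, then tensoring a projective resolution of the $\Z$-free module $A$
with $F$ gives a projective resolution of $A_F$. Hence, $\pd_{FG}A_F \leq n$
and, for any right $FG$-module $V$, we have
\begin{equation}\label{tor}
\Tor_i^{\Z G}(V,A) \simeq \Tor_i^{FG}(V,A_F) .
\end{equation}

\begin{Proposition}\label{fibre}
If $F$ is a field, then $L_F$ is a PGF-module over $FG$ and
\[ \Gcd_FG = \PGFdim_{FG}F = \pd_{FG}A_F , \qquad \Ghd_FG = \fd_{FG}A_F . \]
\end{Proposition}
\vspace{-0.05in}
\noindent
{\em Proof.}
Let $T$ be a complex which exhibits $L$ as a PGF-module. Its syzygies are
$\Z$-free, so that $F \otimes T$ is an acyclic complex of projective
$FG$-modules having $L_F$ as a syzygy. Let $J$ be an injective right
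$FG$-module. If $Q_*$ is a projective resolution of a right $\Z G$-module $M$,
then $\Hom_{\Z G}(Q_*,J) = \Hom_{FG}(F \otimes Q_*,J)$. It follows that
\[ \Ext^i_{\Z G}(M,J) \simeq \Hom_{FG}(\Tor_i^{\Z}(F,M),J) = 0 \]
for all $i>1$. Hence, there is an exact sequence
$0 \to J \to I^0 \to I^1 \to 0$, where $I^0,I^1$ are injective over $\Z G$.
Tensoring it with $T$, we see that the complex
$J \otimes_{FG}(F \otimes T) = J \otimes_{\Z G}T$ is acyclic. Thus, $L_F$ is a
PGF-module.

The first two equalities follow by applying (P1) and (P2) to the exact sequence
$0 \to F \to A_F \to L_F \to 0$. Since $\Tor_i^{FG}(J,L_F)=0$ for all $i>0$,
the same sequence shows that $\Tor_i^{FG}(J,F) \simeq \Tor_i^{FG}(J,A_F)$ for
all $i>0$ and all injective $J$. Both $F$ and $A_F$ have finite Gorenstein flat
dimension, and so (G2) gives $\Gfd_{FG}F = \Gfd_{FG}A_F = \fd_{FG}A_F$.
\hfill $\Box$

\section{The value of $\spli \Z G$}

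\noindent
We now estimate the projective dimension of $A \otimes M$, by treating
separately torsion modules and rational modules $M$. We let
\[ c = {\textstyle{\sup_p}} \Gcd_{\F_p}G \qquad \mbox{and} \qquad
   h = \Ghd_{\Q}G . \]
By Proposition \ref{fibre}, we have $c \leq n$ and
$h \leq \Gcd_{\Q}G \leq n$.

\begin{Lemma}\label{torsion}
If $M$ is a $\Z G$-module which is torsion as an abelian group, then
$\pd_{\Z G}(A \otimes M) \leq c+1$. Equality holds for $M=\F_p$ and a
suitable $p$.
\end{Lemma}
\vspace{-0.05in}
\noindent
{\em Proof.}
Assume first that $pM=0$. Then, $A \otimes M = A_{\F_p} \otimes_{\F_p} M$ has
projective dimension $\leq c$ over $\F_pG$, by Lemma \ref{tensor}(i) and
Proposition \ref{fibre}. Hence, (C1) gives $\pd_{\Z G}(A \otimes M) \leq c+1$.

In general, let $p_1,p_2, \ldots$ be a sequence in which every prime occurs
infinitely often. Then, $M$ is the union of the submodules
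$M_j = \{ x \in M : p_1 \cdots p_jx=0 \}$ and $M_j/M_{j-1}$ is annihilated by
$p_j$. Since $A$ is $\Z$-free, the inequality follows from (C2).

Finally, choose $p$ with $\Gcd_{\F_p}G=c$. The module $A_{\F_p}$ is non-zero
and hence (C1) gives $\pd_{\Z G}A_{\F_p} = \pd_{\F_pG}A_{\F_p}+1 = c+1$.
\hfill $\Box$

\begin{Lemma}\label{rational}
(i) For any $\Q G$-module $V$, we have
$\pd_{\Z G}(A \otimes V) \leq \Gcd_{\Q}G+1$.

(ii) If $G$ is countable, then $\pd_{\Z G}(A \otimes V) \leq h+1$ for any
$\Q G$-module $V$.

(iii) There is a $\Q G$-module $V$ with $\pd_{\Z G}(A \otimes V) \geq h+1$.
\end{Lemma}
\vspace{-0.05in}
\noindent
{\em Proof.}
Since $A \otimes V = A_{\Q} \otimes_{\Q}V$, Lemma \ref{tensor}(i) and
Proposition \ref{fibre} show that
$\pd_{\Q G}(A \otimes V) \leq \Gcd_{\Q}G$ and $\fd_{\Q G}(A \otimes V) \leq h$.

(i) This follows from (C1), since $\pd_{\Z G}\Q G \leq 1$.

(ii) Flat $\Q G$-modules are flat over $\Z G$. Hence, an $h$-th syzygy of
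$A \otimes V$ over $\Z G$ is flat, and we may apply (C3).

(iii) As $A_{\Q}$ is a non-zero module of flat dimension $h$, there is a
$\Q G$-module $V$ with $\Tor_h^{\Q G}(V,A_{\Q}) \neq 0$. Since $A$ is
$\Z$-free, \cite[III.2.2]{Bro} and (\ref{tor}) give
\[ H_h(G,A \otimes V) \simeq \Tor_h^{\Z G}(V,A) \simeq
   \Tor_h^{\Q G}(V,A_{\Q}) . \]
This group is a non-zero $\Q$-vector space. If $A \otimes V$ had a projective
resolution $P_*$ of length $h$ over $\Z G$, then it would be a subgroup of the
free abelian group $\Z \otimes_{\Z G}P_h$. This is impossible. \hfill $\Box$

\begin{Theorem}\label{formula}
If $G$ is any group with $\Gcd_{\Z}G < \infty$, then
\[ \max \{ \Ghd_{\Q}G , \, {\textstyle{\sup_p}} \Gcd_{\F_p}G \} \leq
   \spli \Z G - 1 \leq
   \max \{ \Gcd_{\Q}G , \, {\textstyle{\sup_p}} \Gcd_{\F_p}G \} . \]
If $G$ is countable, then the first inequality is an equality.
\end{Theorem}
\vspace{-0.05in}
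\noindent
{\em Proof.}
The first inequality follows from Proposition \ref{approx}, Lemma
\ref{torsion} and Lemma \ref{rational}(iii).

Let $u = 1 + \max \{ h,c \}$ if $G$ is countable and
$u = 1 + \max \{ \Gcd_{\Q}G , c \}$ otherwise. By Proposition \ref{approx}, it
remains to show that $\pd_{\Z G}(A \otimes M) \leq u$ for all modules $M$. The
two lemmas prove this if $M$ is a torsion module or a $\Q G$-module. For an
arbitrary $M$ with torsion submodule $M'$, there are exact sequences
\[ 0 \to M/M' \to M_{\Q} \to M'' \to 0 \qquad \mbox{and} \qquad
   0 \to M' \to M \to M/M' \to 0 , \]
where $M''$ is torsion. They remain exact when tensored with $A$. The first
one shows that $\pd_{\Z G}(A \otimes M/M') \leq u$ and then the second one
shows that $\pd_{\Z G}(A \otimes M) \leq u$. \hfill $\Box$

\begin{Corollary}\label{criterion}
Let $G$ be a group with $\Gcd_{\Z}G = n < \infty$.

(i) If $\Gcd_FG < n$ for all prime fields $F$, then $\spli \Z G = n$.

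(ii) If $\Ghd_{\Q}G = n$ or $\Gcd_{\F_p}G = n$ for some $p$, then
$\spli \Z G = n+1$. The converse holds if $G$ is countable.
\end{Corollary}
\vspace{-0.05in}
\noindent
{\em Proof.}
We combine Theorem \ref{formula} with the inequalities
$n \leq \spli \Z G \leq n+1$ and $c,h \leq n$. \hfill $\Box$
\vspace{0.15in}
\newline
{\bf Remark 3.5.}
Corollary \ref{criterion} determines $\spli \Z G$ in all cases but one. The
exception is that of an uncountable group with
$\max \{ h,c \} < \Gcd_{\Q}G = n$. We do not determine the value in that case,
and it plays no role below.
\addtocounter{Lemma}{1}

\section{Groups that satisfy the conjecture}

\noindent
The results of this section restrict the dimension and the finiteness
properties of a counterexample. No assumption is made on the cardinality
of the group.

\begin{Lemma}\label{flat}
Assume that $\spli \Z G = n$. Then, $n \geq 1$, $\Gcd_{\F_p}G \leq n-1$ for
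all $p$ and $\fd_{\Z G}A \leq n-1$.
\end{Lemma}
\vspace{-0.05in}
\noindent
{\em Proof.}
Theorem \ref{formula} gives $0 \leq \max \{ h,c \} \leq n-1$. In view of
Proposition \ref{fibre}, we have $\fd_{FG}A_F \leq n-1$ for all prime fields
$F$. By (\ref{tor}), the functor $\Tor_n^{\Z G}(-,A)$ vanishes on
$\Q G$-modules and on $\F_pG$-modules. It commutes with direct limits, and so
the filtration in the proof of Lemma \ref{torsion} shows that it vanishes on
all torsion modules. Since $\pd_{\Z G}A = n$, the functor is left exact. Any
torsion-free module embeds in a $\Q G$-module, so that the functor vanishes on
torsion-free modules too. Hence, it is zero. \hfill $\Box$

\begin{Theorem}\label{FP}
If $\Gcd_{\Z}G = n \geq 1$ and $G$ is of type $FP_{n-1}$, then
$\spli \Z G = n+1$.
\end{Theorem}
\vspace{-0.05in}
\noindent
{\em Proof.}
Assume, on the contrary, that $\spli \Z G = n$. By Eilenberg's swindle, $A$ has
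a free resolution $P_*$ of length $n$. Let $Q_*$ be a projective resolution
of $\Z$ with $Q_{n-1}$ finitely generated and let $\varphi : Q_* \to P_*$ be a
chain map lifting the inclusion $\Z \to A$. We denote the differentials of both
resolutions by $\partial$.

Since $\pd_{\Z G}A = n$, the monomorphism $\partial : P_n \to P_{n-1}$ does not
split. Hence, the identity of $P_n$ defines a non-zero element of
$\Ext^n_{\Z G}(A,P_n)$. By (P3), we have $\Ext^n_{\Z G}(L,P_n)=0$, so that the
image of that element in $\Ext^n_{\Z G}(\Z,P_n)$ is non-zero. In other words,
the cocycle $\varphi_n : Q_n \to P_n$ is not a coboundary.

We claim that the image of $\varphi_n$ lies in a finitely generated submodule
of $P_n$. Choose a basis of $P_n$ and let $f_i : Q_n \to \Z G$, $i \in I$, be
those coordinates of $\varphi_n$ that are non-zero. Fix a prime $p$. As $\Z G$
is a free abelian group, we may write $f_i = p^{a_i}g_i$, where
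$g_i : Q_n \to \Z G$ is non-zero modulo $p$. The maps $f_i$ and $g_i$ have the
same kernel, and hence the $g_i$'s define a cocycle $g : Q_n \to (\Z G)^{(I)}$.
By Lemma \ref{flat}, Proposition \ref{fibre} and (P3), we have
\[ H^n \! \left( G , (\F_pG)^{(I)} \right) =
   \Ext^n_{\F_pG} \! \left( \F_p , (\F_pG)^{(I)} \right) = 0 . \]
Therefore, the reduction of $g$ modulo $p$ factors through the finitely
generated module $Q_{n-1}$, and so it has only finitely many non-zero
coordinates. But all of its coordinates are non-zero. It follows that $I$ is
finite, as claimed.

By Lemma \ref{flat}, the cokernel of $\partial : P_n \to P_{n-1}$ is flat. The
claim and (C4) provide a linear map $\theta : P_{n-1} \to P_n$, such that
$\theta \partial$ is the identity on the image of $\varphi_n$. Then,
$\varphi_n = \theta \partial \varphi_n = \theta \varphi_{n-1} \partial$ is a
coboundary, a contradiction. \hfill $\Box$
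\vspace{0.15in}
\newline
For the next result, we use the almost stability theorem of Dicks and Dunwoody
\cite[III.8.5]{DD}. Let $E$ be a $G$-set with finite stabilizers and $F$ a
non-empty set. The theorem asserts that any $G$-stable equivalence class of
functions $E \to F$, for the relation of equality outside a finite set, is the
vertex set of a $G$-tree with finite edge stabilizers. We apply it in the manner
of Dunwoody's characterization of the groups of cohomological dimension one.

\begin{Proposition}\label{low}
If $\Gcd_{\Z}G = n \leq 2$, then $\spli \Z G = n+1$.
\end{Proposition}
\vspace{-0.05in}
\noindent
{\em Proof.}
The case $n=0$ follows from Lemma \ref{flat}. The case $n=1$ follows from
Theorem \ref{FP}, since all groups are of type $FP_0$. Let $n=2$ and assume that
$\spli \Z G = 2$. For $F=\F_2$, Lemma \ref{flat} and Proposition \ref{fibre}
show that $\pd_{FG}A_F \leq 1$. Hence, there is an exact sequence
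$0 \to P \to P' \to A_F \to 0$ with $P,P'$ free. Let $X = x+P \subseteq P'$
be the preimage of the non-zero invariant element $1 \in F \subseteq A_F$. It
is a $G$-set consisting of non-zero elements of a free module, and so its
stabilizers are finite.

We identify $P$ with the module of finitely supported functions $E \to F$, for
a free $G$-set $E$. The module $F^E$ of all functions is coinduced, so that
$H^1(G,F^E)=0$. Hence, there is $y \in F^E$ with $gx-x = gy-y$ for all
$g \in G$. The map $x+z \mapsto y+z$, $z \in P$, is an isomorphism of $G$-sets
$X \simeq y+P$. By the almost stability theorem, $G$ acts on a tree with
vertex set $X$, and hence with finite stabilizers. This implies that
$\Gcd_{\Z}G \leq 1$ (cf.\ \cite[\S 3]{BDT}), a contradiction. \hfill $\Box$

\section{Groups that violate the conjecture}

\noindent
We first construct a finitely generated group, which has cohomological
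dimension $3$ over $\Z$ and $2$ over any field. It is the kernel of a
homomorphism from a group of type $F_{\infty}$ onto $\Z$, and this will allow
us to raise the dimension and the finiteness properties simultaneously.

Triangulate the mapping torus of the squaring map $S^1 \to S^1$ as a finite
$2$-dimensional flag complex, by taking a barycentric subdivision. Let $Y$ be
its infinite cyclic cover, the doubly infinite mapping telescope. Then, $Y$ is
a connected flag complex with $H_2(Y)=0$ and $H_1(Y) \simeq \Z[1/2]$. We choose
the generator $t$ of the deck group that acts on $H_1(Y)$ as multiplication by
$2$. The simplicial chain complex $(C_*,d)$ of $Y$ consists of finitely
generated free modules over $S = \Z[t,t^{-1}]$. We denote by $Z_i$ and $B_i$
its cycles and boundaries.

\begin{Lemma}\label{homotopy}
There is an $S$-linear map $\eta : C_1 \to C_2$, such that $\eta d$ is
multiplication by $t-2$ on $C_2$.
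\end{Lemma}
\vspace{-0.05in}
\noindent
{\em Proof.}
The $S$-module $C_0/B_0 \simeq S/(t-1)$ has projective dimension one. Hence,
$B_0$ is projective and there is an $S$-linear retraction $r : C_1 \to Z_1$.
Since $(t-2)Z_1 \subseteq B_1$ and $d : C_2 \to B_1$ is bijective, we may let
$\eta = d^{-1} \circ (t-2)r$. \hfill $\Box$
\vspace{0.15in}
\newline
Let $N$ be the right-angled Artin group of $Y$. It is generated by the vertices
of $Y$, subject to the relations that adjacent vertices commute. The cellular
chain complex of the universal cover of its Salvetti complex is a free
resolution
\begin{equation}\label{salvetti}
0 \to \Z N \otimes C_2 \stackrel{\partial}{\to} \Z N \otimes C_1
  \stackrel{\partial}{\to} \Z N \otimes C_0 \stackrel{\partial}{\to} \Z N
  \to \Z \to 0 ,
\end{equation}
where $N$ acts on the left factors, $\partial(1 \otimes [v]) = v-1$ and
\[ \partial (1 \otimes [v_0, \ldots ,v_j]) = {\textstyle{\sum_i}} (-1)^i
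   (v_i-1) \otimes [v_0, \ldots , \widehat{v_i} , \ldots ,v_j] . \]
This is shown in \cite{CD} for finite flag complexes, and the general case
follows by passing to the direct limit over the finite full subcomplexes.

We consider the group $\Gamma = N \rtimes \langle t \rangle$, where $tvt^{-1}$
is the translate of the vertex $v$ under $t$. The differentials of
(\ref{salvetti}) commute with $t$, and so (\ref{salvetti}) is an exact sequence
of $\Z\Gamma$-modules
\begin{equation}\label{gamma}
0 \to \Z\Gamma \otimes_S C_2 \to \Z\Gamma \otimes_S C_1 \to
\Z\Gamma \otimes_S C_0 \to \Z[\Gamma / \langle t \rangle] \to \Z \to 0 .
\end{equation}
The first three terms are finitely generated and free, whereas the fourth has a
finite free resolution. Hence, $\Gamma$ is of type $FP_{\infty}$. As $Y$ has
finitely many orbits of vertices and edges, $\Gamma$ is also finitely presented.
It is therefore of type $F_{\infty}$.

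Fix $S$-bases of $C_1$ and $C_2$ that consist of oriented simplices. We write
elements of free modules as rows and let $D$ and $H$ be the matrices of
$d : C_2 \to C_1$ and $\eta$ respectively. Then, $DH = (t-2)I$. Choose an integer
$e \geq 0$, such that all powers $t^j$ occurring in the entries of $D$ and $H$
have $|j| \leq e$, and let $m = 2e+2$. We define $\chi : \Gamma \to \Z$ by letting
$\chi(t)=1$ and $\chi(v)=m$ for all vertices $v$, and put
\[ G_3 = \ker \chi , \qquad W = G_3 \cap N . \]
Thus, $W$ is the Bestvina--Brady group of $Y$.

\begin{Proposition}\label{fg}
The group $G_3$ is finitely generated.
\end{Proposition}
\vspace{-0.05in}
\noindent
{\em Proof.}
Choose a finite connected subcomplex $Y_0 \subseteq Y$ which meets $tY_0$ and
whose translates cover $Y$, and fix a vertex $w$ of $Y_0$. For $i \leq j$, the
complex $Y_{i,j} = \bigcup_{l=i}^j t^lY_0$ is connected. Let $W_{i,j}$ be the
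subgroup generated by the finitely many elements $uv^{-1} = v^{-1}u$, where
$[u,v]$ is an edge of $Y_{i,j}$. Multiplying along edge paths, we see that
$W_{i,j}$ contains $xy^{-1}$ and $x^{-1}y$ for any two vertices $x,y$ of
$Y_{i,j}$. If $[u,v]$ is an edge, then $u$ commutes with $uv^{-1}$. Hence,
conjugation by $x^{\pm 1}$ has the same effect on $uv^{-1}$ as conjugation by
$x^{\pm 1}u^{\mp 1} \in W_{i,j}$. It follows that all vertices of $Y_{i,j}$
normalize $W_{i,j}$.

The union of the $W_{i,j}$'s is thus a normal subgroup of $N$, which is
contained in $W$ and modulo which all vertices are equal. Hence, it is equal to
$W$. The group $\Gamma/W$ is free abelian on the classes of $t$ and $w$, so that
$G_3$ is generated by $W$ and $s = t^mw^{-1}$. If $i \leq 0 \leq j$, then $w$
normalizes $W_{i,j}$ and hence $sW_{i,j}s^{-1} = W_{i+m,j+m}$. For $j \geq m$,
we conclude that
\[ sW_{-j,j}s^{-1} = W_{-j+m,j+m} \qquad \mbox{and} \qquad
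   s^{-1}W_{-j,j}s = W_{-j-m,j-m} . \]
These two subgroups generate $W_{-j-m,j+m}$. By induction, $s$ and $W_{-m,m}$
generate $G_3$. \hfill $\Box$

\begin{Proposition}\label{dims}
We have $\cd_{\Z}G_3 = 3$, whereas $\cd_FG_3 = 2$ for any field $F$.
\end{Proposition}
\vspace{-0.05in}
\noindent
{\em Proof.}
Since $\Gamma = G_3 \rtimes \langle t \rangle$, the sequence (\ref{gamma}) is a
free resolution of $\Z$ over $\Z G_3$. Hence, $\cd_{\Z}G_3 \leq 3$.

For the reverse inequality, we compute the homology of $W$ using
(\ref{salvetti}). We have $\Z[N/W] = \Z[z,z^{-1}]$, where $z$ is the common class
of the vertices, and the induced differential on $\Z[z,z^{-1}] \otimes C_*$ is
$(z-1) \otimes d$. It follows that
\[ H_2(W,\Z) = \frac{\Z[z,z^{-1}] \otimes Z_1}{(z-1)\Z[z,z^{-1}] \otimes B_1} . \]
This group contains $(z-1)\Z[z,z^{-1}] \otimes H_1(Y)$ and hence a copy of
$\Z[1/2]$. The second homology of a group of cohomological dimension $\leq 2$ is
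a subgroup of a free abelian group. Therefore,
$\cd_{\Z}G_3 \geq \cd_{\Z}W \geq 3$.

Now let $F$ be a field. If $[u,v,x]$ is a $2$-simplex of $Y$, then $uv^{-1}$ and
$vx^{-1}$ generate a subgroup of $G_3$ isomorphic with $\Z^2$, so that
$\cd_FG_3 \geq 2$. It remains to show that the leftmost map of (\ref{gamma}),
tensored with $F$, is a split monomorphism of $FG_3$-modules.

The algebra $\Lambda = F\Gamma$ is graded by $\chi$, with $\Lambda_0 = FG_3$. The
map in question is the right multiplication $\Lambda^a \to \Lambda^b$ by a matrix
$M$, where $a,b$ are the ranks of $C_2,C_1$. For a simplex $\sigma$, let
$\pi(\sigma) \in N$ be the product of its vertices. Let $\Theta_2$ and $\Theta_1$
be the diagonal matrices whose entries are the elements $\pi(\sigma)$, for $\sigma$
in the chosen basis of $C_2$ and $C_1$ respectively. They are homogeneous of degree
$3m$ and $2m$. If the face of $\sigma$ opposite to the vertex $v$ is
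$\pm t^j\tau$, then $\pi(\sigma)t^j\pi(\tau)^{-1} = vt^j$. Hence,
\[ M = \Theta_2D\Theta_1^{-1} - D . \]

Let $\Lambda^+$ (resp.\ $\Lambda^-$) be the Novikov ring of all formal sums
$\sum_j \lambda_j$, where $\lambda_j \in \Lambda_j$ and $\lambda_j=0$ for
$j \ll 0$ (resp.\ for $j \gg 0$). If the lowest (resp.\ highest) homogeneous
component of a square matrix over $\Lambda$ is a diagonal matrix of homogeneous
units, then the geometric series shows that the matrix is invertible over
$\Lambda^+$ (resp.\ over $\Lambda^-$). We have
\[ MH = (2-t)I + \Theta_2D\Theta_1^{-1}H , \]
where the last summand involves only degrees $\geq m-2e = 2$. The lowest component
of $MH$ is therefore $2I$ if $\mbox{char} \, F \neq 2$ and $-tI$ if
$\mbox{char} \, F = 2$. In both cases, $MH$ is invertible over $\Lambda^+$. We
also have
\[ M\Theta_1H\Theta_2^{-1} = \Theta_2t\Theta_2^{-1} - 2I -
   D\Theta_1H\Theta_2^{-1} , \]
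where the last summand involves only degrees $\leq 2e-m = -2$. The highest
component of this matrix is $\Theta_2t\Theta_2^{-1}$, and so it is invertible over
$\Lambda^-$. We conclude that there are $b \times a$ matrices $U^+$ over
$\Lambda^+$ and $U^-$ over $\Lambda^-$ with $MU^+ = I$ and $MU^- = I$.

For $y \in \Lambda^b$, we let
\[ \rho(y) = (yU^+)_{\leq 0} + (yU^-)_{>0} , \]
where the subscripts indicate the degrees of the homogeneous components that are
retained. Both sums are finite, so that $\rho : \Lambda^b \to \Lambda^a$ is a
well-defined $\Lambda_0$-linear map. Since $\rho(xM) = x_{\leq 0} + x_{>0} = x$
for all $x \in \Lambda^a$, this is the required retraction. \hfill $\Box$

\begin{Theorem}\label{counter}
For each $n \geq 3$, there is a torsion-free group $G_n$ of type $F_{n-2}$, such
that $\cd_FG_n = n-1$ for all fields $F$ and
\[ \spli \Z G_n = \gldim \Z G_n = \Gcd_{\Z}G_n = \cd_{\Z}G_n = n . \]
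\end{Theorem}
\vspace{-0.05in}
\noindent
{\em Proof.}
We construct inductively groups $\Gamma_n$ of type $F_{\infty}$ and epimorphisms
$\chi_n : \Gamma_n \to \Z$, whose kernels $G_n$ are of type $F_{n-2}$ and satisfy
$\cd_{\Z}G_n = n$ and $\cd_FG_n = n-1$ for all fields $F$. In view of Propositions
\ref{fg} and \ref{dims}, we may start with $\Gamma_3 = \Gamma$ and $\chi_3 = \chi$.

Let $\Phi$ be the free group on $x,y$ and define $\varepsilon : \Phi \to \Z$ by
letting $\varepsilon(x)=1$ and $\varepsilon(y)=0$. We put
$\Gamma_{n+1} = \Gamma_n \times \Phi$ and
$\chi_{n+1}(\gamma,\omega) = \chi_n(\gamma) - \varepsilon(\omega)$. The second
projection induces an extension
\[ 1 \longrightarrow G_n \longrightarrow G_{n+1} \longrightarrow \Phi
     \longrightarrow 1 . \]
The group $\Phi$ is an HNN extension of $\langle x \rangle$ over the trivial
subgroup, and the preimage of $\langle x \rangle$ in $G_{n+1}$ is isomorphic with
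$\Gamma_n$. Letting $G_{n+1}$ act on the Bass--Serre tree, we see that it is an HNN
extension of $\Gamma_n$ with associated subgroups $G_n$. Hence, $G_{n+1}$ is of type
$F_{n-1}$.

Let $k$ be either $\Z$ or a field and put $r = \cd_kG_n$. The extension above shows
that $\cd_kG_{n+1} \leq r+1$. On the other hand, $G_{n+1}$ contains
$G_n \times \langle y \rangle$. For any $kG_n$-module $V$ with trivial action of
$y$, we have $H^{r+1}(G_n \times \langle y \rangle , V) \simeq H^r(G_n,V)$. It
follows that $\cd_kG_{n+1} = r+1$, and the induction is complete.

The groups $G_n$ have finite cohomological dimension. Hence, they are torsion-free,
their Gorenstein cohomological dimensions are the ordinary ones and
$\gldim \Z G_n = \spli \Z G_n$; cf.\ \S 1.II. Corollary \ref{criterion}(i) now
gives $\spli \Z G_n = n$. \hfill $\Box$
\vspace{0.15in}
\newline
{\bf Remarks 5.5.}
(i) By Theorem \ref{FP}, the group $G_n$ is not of type $FP_{n-1}$. Thus, Theorem
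\ref{counter} is optimal with respect to finiteness properties, whereas Proposition
\ref{low} shows that it covers all dimensions in which a counterexample can exist.

(ii) For the group $G_n$, we may take $A = \Z$ in (\ref{seq}). Lemma \ref{flat} then
identifies the cause of the failure. An $(n-1)$-st syzygy of the trivial module is
$\Z$-free and flat over $\Z G_n$, and it becomes projective after tensoring with any
field. Nevertheless, it is not projective.
\addtocounter{Lemma}{1}

\end{document}
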